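\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Assumption}{Assumption}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{Algorithm}{Algorithm}

\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\MOM}{MOM}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}
\title{The computational price of robust learning\\ with Lipschitz and convex losses}
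\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Empirical risk minimization (ERM) over a convex class is one convex program. We determine how many convex programs over the class are needed to learn from corrupted or heavy-tailed data. For a sub-Gaussian design, $N$ observations, a fraction $\eps$ of outliers and a class of local dimension $D$, the best error that can be guaranteed with $Q\ge \mathrm{poly}(N)$ programs is of order
\[
\sqrt{\frac DN}+\eps\sqrt{\log(e/\eps)}+\eps\sqrt{\frac{D\log(e/\eps)}{\log Q}}\enspace .
\]
The upper bound holds for every convex class and every Lipschitz and convex loss under a local Bernstein condition. It is attained by a new algorithm that knows neither the design, nor $D$, nor the Bernstein constant. The lower bound uses no complexity assumption and holds for logistic regression with a standard Gaussian design.

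When the design has only two moments, we show that $\exp(\Theta(\min(K,D)))$ programs are, up to a factor $K$, necessary and sufficient to match the minmax median-of-means estimator with $K$ blocks. The lower bound persists without outliers. In particular, sub-Gaussian deviation bounds over general convex classes cannot be obtained from polynomially many calls to a convex solver.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $(X,Y)$ have distribution $P$ on $\mathcal X\times\mathcal Y$, let $\mu$ be the law of $X$ and let $F\subset L_2(\mu)$. The loss of $f\in F$ is $\ell_f(x,y)=\bar\ell(f(x),y)$. We want to estimate a minimizer $f^*$ of the risk over $F$. We write $\cL_f=\ell_f-\ell_{f^*}$, so that $P\cL_f\ge0$, and $\norm{\cdot}$ for the norm of $L_2(\mu)$. We work under three assumptions.

\begin{Assumption}\label{a:loss}
$F$ is convex, and $\bar\ell(\cdot,y)$ is convex and $L$-Lipschitz on $\R$ for every $y$.
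\end{Assumption}

\begin{Assumption}\label{a:data}
The variables $Z_i=(X_i,Y_i)$, $i\le N$, are i.i.d.\ with law $P$. We observe $Z_i'=(X_i',Y_i')$, $i\le N$, where $Z'_i=Z_i$ outside a set $\cO$ of indices. The set $\cO$ and the outliers $(Z'_i)_{i\in\cO}$ may depend arbitrarily on $Z_1,\dots,Z_N$.
\end{Assumption}

\begin{Assumption}[Bernstein condition at radius $r$]\label{a:bern}
Every $f\in F$ with $\norm{f-f^*}=r$ satisfies $P\cL_f\ge r^2/A$.
\end{Assumption}

Chinot, Lecu\'e and Lerasle \cite{CLL} checked Assumption~\ref{a:bern} for the logistic, hinge, Huber and quantile losses, and proved two results under it. On clean sub-Gaussian data, ERM has error of order $AL\sqrt{D/N}$, where $D$ is a local dimension of $F$. Under two moments, the minmax median-of-means (MOM) estimator with $K$ blocks has error of order $AL\sqrt{(D+K)/N}$ with probability $1-e^{-cK}$, and it tolerates a number of outliers proportional to $K$.

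The first estimator is a convex program. The second is a non-convex saddle point problem, for which \cite{CLL} gives a heuristic with no rate of convergence. No efficient implementation is known for general classes, and the same is true of the procedures of \cite{LM,LL,Men26}. This leaves a basic question: \emph{if one can optimize over $F$, can one learn robustly over $F$, and at what cost?} We answer it in the following model.

\begin{Definition}\label{def:solver}
A \textbf{program} consists of points $x_1,\dots,x_n\in\mathcal X$ and a convex function $\varphi:\R^n\to\R$. A \textbf{solver} for $F$ returns, for each program, some $f\in F$ minimizing $\varphi(f(x_1),\dots,f(x_n))$. A \textbf{$Q$-call algorithm} sees the data, accesses $F$ only through at most $Q$ adaptive calls to a solver, and returns a function $\hat f$, which need not belong to $F$.
\end{Definition}

The algorithm may be randomized, and its other computations are unrestricted. Weighted or penalized ERM are programs. For $F=\{\inr{t,\cdot}:t\in T\}$, so are linear optimization over $T$ and projection on $T$, which gives membership and separation. The model thus contains projected and conditional gradient methods with any robust estimator of the gradient, including projected versions of the heuristic of \cite{CLL}.

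To summarize the results, treat $A$ and $L$ as constants, let $\eps$ be the fraction of outliers, and let $m=D/r^2$ be the number of clean observations that ERM needs to reach accuracy $r$. The classical general-purpose method is RANSAC \cite{FB,RL,KL}. It draws subsamples of size $m$ until one of them is clean, and so makes about $e^{\eps m}$ calls.
\begin{itemize}
\item For sub-Gaussian designs and any accuracy $r$ above the statistical limit, the optimal number of calls is $\exp(\Theta(\eps^2m\log(e/\eps)))$, up to a factor polynomial in $N$ (Theorems~\ref{th:up1} and~\ref{th:low1}). The exponent is smaller than that of RANSAC by a factor $\eps\log(e/\eps)$.
\item For designs with two moments, at the MOM accuracy $r\asymp\sqrt\eps$, it is $\exp(\Theta(\eps m))$, again up to a polynomial factor (Theorems~\ref{th:up2} and~\ref{th:low2}). Here the exponent of RANSAC cannot be improved. Heavy tails alone, with no outliers, also force an exponential number of calls.
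\end{itemize}

Efficient robust algorithms are known for particular geometries. Methods based on spectral or semidefinite certificates handle Euclidean problems with $N$ at least the ambient dimension \cite{DKKLMS,Sever,Hop,CHKRT,PJL}. For $k$-sparse problems, one can tolerate a fraction of outliers of order $k^{-1/2}$ up to logarithms \cite{CCM}, or a constant fraction with about $k^2$ samples \cite{BDLS}. Aggregating ERMs computed on $K$ disjoint blocks \cite{NY,Min,HS} works for general classes, but multiplies $D/N$ by $K$. Known lower bounds concern particular problems, and either restrict the algorithm to statistical queries or low-degree polynomials \cite{DKS,CHKRT,ABCS}, or rest on conjectures \cite{HL,BB}. We are not aware of an earlier matching pair of bounds for general convex classes. Our lower bounds are black-box statements. They apply to every method that works for all convex classes through a solver, and they do not exclude faster methods for a given explicit class.

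Section~\ref{sec:sg} treats sub-Gaussian designs and Section~\ref{sec:l2} treats designs with two moments. Section~\ref{sec:hard} describes the instances behind both lower bounds. Proofs are in Appendices~\ref{app:A}, \ref{app:B} and~\ref{app:C}.

\paragraph*{Notations}
We set $\cI=\{1,\dots,N\}\setminus\cO$ and $H_r=\{f-f^*:f\in F,\ \norm{f-f^*}\le r\}$. The empirical measure of the clean sample is $P_N$. The Euclidean norm is $|\cdot|$, and $B_2^d$ is its unit ball in $\R^d$. The letters $c,C$ denote positive absolute constants, which may change from line to line. The sets $\{(f(x_1),\dots,f(x_n)):f\in F\}$ are assumed compact, so that solvers exist; no bound depends on their size. As usual, we take for granted measurability and the separability of the processes indexed by $F$.

\section{Group filtering in the sub-Gaussian framework}\label{sec:sg}

In this section $|\cO|\le k$, where $k=\eps N$ is an integer between $1$ and $N$.

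\subsection{The estimator}

Fix an integer $s\in[1,k]$, which sets the computational budget. Split $\{1,\dots,N\}$ into $M=\lceil k/s\rceil$ \emph{cells} of size at most $\lceil N/M\rceil\le 2s/\eps$. A \emph{group} is a set of at most $s$ indices lying in one cell. A \emph{test} is a vector $\xi\in\{-1,0,1\}^N$ whose support is a group. There are at most $M(4e/\eps)^s$ tests.

For weights $\omega\in[0,1]^N$, let
\[
R_\omega(f)=\frac1N\sum_{i=1}^N\omega_i\ell_f(Z_i'),\qquad f_\omega\in\argmin_{f\in F}R_\omega(f),\qquad \Delta_\omega(f)=R_\omega(f)-R_\omega(f_\omega)\ge0 .
\]
The \emph{score} of $\omega$ measures how far a single group can pull the weighted ERM:
\begin{equation}\label{eq:score}
\Psi(\omega)=\max_{\xi\text{ test}}\ \max_{f\in F}\Big\{\frac{3L\eps}{s}\sum_{i=1}^N\xi_i\omega_i\,(f-f_\omega)(X_i')-\Delta_\omega(f)\Big\}\ \ge0 .
\end{equation}
For each test, the inner maximum is a weighted ERM with a linear term added, and so costs one call.

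\begin{Algorithm}[Group filtering]\label{alg:1}
Start from $\omega=(1,\dots,1)$. While $\sum_i(1-\omega_i)\le 6k$, repeat the following steps.
\begin{enumerate}
\item Compute and record $f_\omega$ and $\Psi(\omega)$. If $\Psi(\omega)=0$, leave the loop.
\item Take $(\xi,f)$ attaining \eqref{eq:score}. Let $J=\{i:\xi_i\omega_i\neq0\}$ and $a_i=|(f-f_\omega)(X'_i)|$.
\item For $i\in J$, multiply $\omega_i$ by $1-a_i/\max_{j\in J}a_j$.
\end{enumerate}
Return the recorded $f_\omega$ with the smallest score.
\end{Algorithm}

Each update sets a new weight to zero. There are therefore at most $N+1$ rounds and at most $4N^2(4e/\eps)^s$ calls. The algorithm needs only the loss, $\eps$ and $s$.

Step~3 and its invariant, that outliers lose more weight than inliers, come from the filtering method \cite{DKKLMS,Sever}. Trading time for accuracy by enumerating small supports is used for sparse PCA in \cite{DKWB}. The new ingredient is the score \eqref{eq:score}. It uses the corrupted empirical risk itself as a measure of distance, so that no covariance and no localization around $f^*$ have to be estimated.

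\subsection{Theoretical results}

Let $w(H)=\E\sup_{h\in H}G_h$, where $(G_h)$ is the isonormal Gaussian process on $L_2(\mu)$.

\begin{Assumption}\label{a:sg}
For some $B\ge1$ and $D\ge1$, we have $\norm{(f-g)(X)}_{\psi_2}\le B\norm{f-g}$ for all $f,g\in F$, and $w(H_r)\le r\sqrt D$.
\end{Assumption}

\begin{Theorem}\label{th:up1}
There are absolute constants $c,C$ such that the following holds. Grant Assumptions~\ref{a:loss}--\ref{a:sg} at a radius
\begin{equation}\label{eq:r1}
r\ \ge\ C\,ALB\Big(\sqrt{\frac DN}+\eps\sqrt{\log(e/\eps)}+\eps\sqrt{\frac Ds}\Big).
\end{equation}
With probability at least $1-5\exp(-cNr^2/(ALB)^2)$, the output $\hat f$ of Algorithm~\ref{alg:1} satisfies
\[
\norm{\hat f-f^*}\le r\qquad\text{and}\qquad P\cL_{\hat f}\le r^2/A .
\]
\end{Theorem}

Given a budget $Q\ge(11N)^4$, take $s=\min(k,\lfloor\log Q/(2\log(4e/\eps))\rfloor)\ge1$. The algorithm then makes at most $Q$ calls, and the bracket in \eqref{eq:r1} is at most a constant times
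\begin{equation}\label{eq:rate}
\sqrt{\frac DN}+\eps\sqrt{\log(e/\eps)}+\eps\sqrt{\frac{D\log(e/\eps)}{\log Q}}\enspace .
\end{equation}
If $\log Q\ge cD$, the last term is absorbed by the second. For all smaller budgets it is necessary, whatever the sample size.

\begin{Theorem}\label{th:low1}
There are absolute constants $c,C,A_0$ such that the following holds. Let $N\ge1$, $\eps\in(0,1/2]$, $2\le Q\le e^{cD}$ and $d\ge C(N^2/\eps^2+D)$. For every $Q$-call algorithm, one can find
\begin{itemize}
\item a class $F=\{\inr{t,\cdot}:t\in T\}$, with $T\subset B_2^d$ convex and compact, and a solver for $F$;
\item a well-specified logistic model with $X\sim\mathcal N(0,I_d)$, which satisfies Assumptions~\ref{a:loss}, \ref{a:bern} and~\ref{a:sg} at every radius $r\le1$, with $L=1$, $A=A_0$, $B=2$ and the given $D$;
\item a contamination of at most $\eps N$ observations,
\end{itemize}
such that, with probability at least $1/2$,
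\[
\norm{\hat f-f^*}\ \ge\ c\min\Big(1,\ \eps\sqrt{\frac{D\log(e/\eps)}{\log Q}}\Big).
\]
\end{Theorem}

The first two terms of \eqref{eq:rate} are necessary for every estimator. The first is the classical minimax rate of logistic regression in dimension $D$. For the second, take the logistic loss, $X\sim\mathcal N(0,1)$, $T=[-1,1]$, and $x_0$ such that $\bP(|X|>x_0)=\eps/4$. Under $P_\pm$, let $Y=\pm\,\mathrm{sign}(X)$ if $|X|>x_0$, and let $Y$ be a fair sign otherwise. The risks have second derivatives in $[c,1/4]$ on $T$, and their slopes at $0$ are $\mp\frac12\E|X|\mathbf 1_{|X|>x_0}$. Their minimizers are thus at distance at least $c\eps\sqrt{\log(e/\eps)}$. Redrawing the labels on $\{|X|>x_0\}$ makes the two samples identically distributed, and with probability at least $3/4$ it affects at most $\eps N$ points.

Hence, as long as it is below a constant, \eqref{eq:rate} is the minimax rate of $Q$-call algorithms. The gap with unrestricted estimators can be very large. Fix a small $\eps$ and let $D=\log^2d$. The minmax MOM estimator reaches error $O(\sqrt\eps)$ from $O(\eps^{-1}\log^2d)$ observations. For large $d$, an algorithm making $\mathrm{poly}(d)$ calls has error at least an absolute constant, even with $c\eps\sqrt d$ observations.

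\subsection{Some basic examples}

\emph{Linear classes.} If $F$ consists of linear functions on $\R^d$, one can take $D=d$, whatever the covariance of $X$. Suppose that $ALB$ is a constant and that $\eps$ is small. Theorem~\ref{th:up1} gives any small constant accuracy from $O(d)$ observations, with $\mathrm{poly}(N)\exp(O(\eps^2d\log(e/\eps)))$ calls and no dependence on the condition number. The number of calls is polynomial for $\eps\le d^{-1/2}$. For Gaussian linear regression with $O(d)$ observations and unknown covariance, \cite{ABCS} gives low-degree evidence that polynomial time stops at this value of $\eps$, up to logarithms.

\emph{Structured classes.} Let $X$ be isotropic and sub-Gaussian, and let $f^*=\inr{t^*,\cdot}$. If $t^*$ has $j$ non-zero coordinates and $T$ is the $\ell_1$-ball of radius $\norm{t^*}_1$, one can take $D=Cj\log(ed/j)$. If $t^*$ is a $d\times d$ matrix of rank $j$ and $T$ is the corresponding nuclear norm ball, one can take $D=Cjd$; see \cite{CRPW}. In both cases Theorem~\ref{th:up1} applies from $N\asymp D$ observations on.

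\section{Median-of-means rates under two moments}\label{sec:l2}

\subsection{The estimator}

Let $g$ divide $K$ and let $K$ divide $N$; rounding changes only the constants. Split the data into blocks $B_1,\dots,B_K$ of size $N/K$, and split the blocks into $K/g$ cells of $g$ blocks each. Let $P_{B_k}$ be the empirical measure of the observations in $B_k$, and let $\MOM_K(\phi)$ be a median of $P_{B_1}\phi,\dots,P_{B_K}\phi$.

\begin{Algorithm}\label{alg:2}
For every cell and every non-empty set $J$ of its blocks, compute an ERM on $\bigcup_{k\in J}B_k$. Let $F_0$ be the set of functions obtained. Return
\[
\hat f\in\argmin_{f\in F_0}\max_{f'\in F_0}\MOM_K(\ell_f-\ell_{f'}).
\]
\end{Algorithm}

This is RANSAC on blocks, followed by the criterion of \cite{LL,CLL} on a finite list. It makes at most $K2^g$ calls, all of them plain ERMs. The point to prove is that, under heavy tails, the list contains a good function with probability $1-e^{-cK}$. We deduce this from Talagrand's inequality on control by two points \cite{Tal95}.

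\subsection{Theoretical results}

With independent Rademacher variables $\sigma_i$, let $\cR_n(r)=\E\sup_{h\in H_r}|\sum_{i=1}^n\sigma_ih(X_i)|$.

\begin{Theorem}\label{th:up2}
Grant Assumptions~\ref{a:loss}--\ref{a:bern} with $|\cO|\le K/16$. Let $m=gN/K$ and assume that
\begin{equation}\label{eq:r2}
r\ge800AL\sqrt{\frac KN}\qquad\text{and}\qquad \cR_m(r)\le\frac{r^2m}{3200AL}\enspace .
\end{equation}
With probability at least $1-4\cdot2^{-K/16}$, the output of Algorithm~\ref{alg:2} satisfies $\norm{\hat f-f^*}\le r$ and $P\cL_{\hat f}\le r^2/A$.
\end{Theorem}

For $g=K$, this is the bound of \cite[Theorem~2]{CLL} up to constants. Say that the problem has \emph{local dimension at most $D$} if $\cR_n(r)\le r\sqrt{Dn}$ for all $n$ and $r$. For such a problem, $g\asymp\min(K,D)$ already gives the MOM rate $r\asymp AL\sqrt{(D+K)/N}$. The next result shows that the exponent is optimal, even if one accepts to lose an arbitrary constant factor $\Gamma$.

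\begin{Theorem}\label{th:low2}
For every $\Gamma\ge1$, there is $c_\Gamma>0$ such that the following holds. Let $1/c_\Gamma\le D\le K\le c_\Gamma N$, $d\ge N^2/c_\Gamma$ and $Q\le\exp(c_\Gamma D)$. For every $Q$-call algorithm there are two problems, each with the logistic loss, a convex class of linear functions on $\R^d$ and a solver, with these properties. Both have local dimension at most $D$ and satisfy Assumption~\ref{a:bern} with $A=A_0$ at every radius $r\le\Gamma\sqrt{K/N}$. Moreover:
\begin{enumerate}
\item[(a)] The first is well specified and has isotropic design. Under a contamination of at most $K$ observations, $\norm{\hat f-f^*}\ge\Gamma\sqrt{K/N}$ with probability at least $1/2$.
\item[(b)] In the second, with i.i.d.\ data and no outliers, $\norm{\hat f-f^*}\ge\Gamma\sqrt{K/N}$ with probability at least $e^{-K}$.
\end{enumerate}
\end{Theorem}

For $\Gamma$ large, Theorem~\ref{th:up2} applies to these problems. With a constant multiple of $K$ blocks, it gives error $C\sqrt{K/N}$ with failure probability below $e^{-K}$. If $D>K$, Theorem~\ref{th:low2} can be applied with $K$ in place of $D$. Thus an algorithm that matches the MOM bound on each problem of local dimension at most $D$ needs $\exp(c\min(K,D))$ calls, and $K\exp(C\min(K,D))$ calls suffice.

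\section{The hard instances}\label{sec:hard}

Both lower bounds use a small ball with one long spike, whose tip is $f^*$. A solver reveals the spike only to a program that is already correlated with it. The clean empirical risk is such a program. The outliers cancel this correlation, and an algorithm can restore it only by guessing where they are. Spiked balls are a classical source of oracle lower bounds \cite{BGKKLS,BLN}, and contaminations along a hidden direction are used for statistical queries in \cite{DKS}.

Fix $D\ge36$, $d\ge D$, $p,\rho\in(0,1]$, $\eta\in(0,1/2]$ and $\kappa>0$. For a unit vector $u\in\R^d$, set
\[
\gamma=\frac16\sqrt{\frac Dd},\qquad T_u=\mathrm{conv}\big(\gamma\kappa B_2^d\cup\{\kappa u\}\big),\qquad F_u=\{\inr{t,\cdot}:t\in T_u\}.
\]
Fix a solver for the ball $\gamma\kappa B_2^d$. The solver for $F_u$ returns the answer of the ball solver whenever that answer is also optimal over $T_u$, and any minimizer otherwise.

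Let $\sig(z)=1/(1+e^{-z})$ and $\bar\ell(z,y)=\log(1+e^{-yz})$. Let $\nu$ be the law with density $2\sig(\rho z)$ with respect to $\mathcal N(0,1)$. By Gaussian integration by parts, its mean $\bar\nu$ lies in $(0,\rho/2]$. Put
\[
\tau=\frac{1-\eta}{\eta}\,\bar\nu\le\frac{\rho}{2\eta},\qquad \nu_q=(1-q)\nu+q\,\delta_{-\tau},
\]
so that $\nu_\eta$ has mean zero. The law $P_{u,q}$ of $(X,Y)$ is defined as follows. The label $Y$ is a fair sign. Independently, $X=0$ with probability $1-p$, and otherwise
\[
X=p^{-1/2}\big(Y\zeta\,u+(I-uu^\top)G\big),\qquad \zeta\sim\nu_q,\quad G\sim\mathcal N(0,I_d),
\]
with $Y,\zeta,G$ independent. Under $P_{u,0}$, the design has the isotropic law $\mu_0=(1-p)\delta_0+p\,\mathcal N(0,I_d/p)$, which does not depend on $u$, and $\bP(Y=1\mid X)=\sig(\rho\sqrt p\inr{u,X})$. Under $P_{u,q}$, the law of the design is at least $(1-q)\mu_0$ as a measure.

\begin{Lemma}\label{lem:valid}
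There are absolute constants $\eta_0\in(0,1/2]$ and $A_0$ such that the following holds. Consider the class $F_u$ in one of two cases:
\begin{enumerate}
\item[(i)] $P=P_{u,0}$ and $\kappa=\rho\sqrt p$;
\item[(ii)] $P=P_{u,\eta^2}$, $\eta\le\eta_0$, $\rho=1$ and $\kappa=\sqrt p/2$.
\end{enumerate}
Then $f^*=\inr{\kappa u,\cdot}$, and Assumption~\ref{a:bern} holds with $A=A_0$ for all $r\le\sqrt p$. Moreover, $\cR_n(r)\le r\sqrt{Dn}$ and $w(H_r)\le r\sqrt D$ for all $n$ and $r$.
\end{Lemma}

\begin{Proposition}\label{prop:hide}
There is an absolute constant $c_0>0$ such that the following holds. Assume that $d\ge400N^2/\eta^2$ and
\begin{equation}\label{eq:Q}
25(Q+1)\le\exp\Big(c_0D\min\Big(1,\frac{\eta^2\log(e/\eta)}{\rho^2}\Big)\Big).
\end{equation}
Consider a $Q$-call algorithm, which may know every parameter except $u$. There is a unit vector $u$ such that, given the solver for $F_u$ and $N$ i.i.d.\ observations from $P_{u,\eta}$, its output satisfies
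\begin{equation}\label{eq:fail}
\norm{\hat f-\inr{\kappa u,\cdot}}_{L_2(\mu_0)}\ge\frac{\sqrt3}2\,\kappa
\end{equation}
with probability at least $3/4$.
\end{Proposition}

\section{Conclusion}

The results of \cite{CLL} show that robustness has almost no statistical cost for Lipschitz and convex losses. Over general convex classes its computational cost is exponential. We have determined the exponent at every accuracy for sub-Gaussian designs, and at the MOM accuracy for designs with two moments. We leave open the exponent under two moments at accuracies much coarser than the MOM rate. We also leave open whether some explicit class with a polynomial-time solver has the same trade-off under a standard complexity assumption.

\appendix

\section{Proof of Theorem~\ref{th:up1}}\label{app:A}

Set $\beta=r^2/A$. For $f\in F$, let $\alpha(f)=\max(1,\norm{f-f^*}/r)$ and $f_0=f^*+(f-f^*)/\alpha(f)$. We use the homogeneity argument of \cite{CLL}: by convexity of the class and of the loss,
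\begin{equation}\label{eq:hom}
f_0-f^*\in H_r\qquad\text{and}\qquad\cL_f\ge\alpha(f)\cL_{f_0}\ \text{ pointwise}.
\end{equation}

Call a cell \emph{good} if every group $J$ in it satisfies
\begin{equation}\label{eq:good}
\sup_{h\in H_r}\frac{3L\eps}s\sum_{i\in J}|h(X_i)|\le\frac\beta{16}\enspace,
\end{equation}
and \emph{bad} otherwise. Let $\Omega$ be the event, which depends on the clean sample only, that
\begin{enumerate}
\item[(E1)] $|(P_N-P)\cL_f|\le\beta/4$ whenever $f\in F$ and $\norm{f-f^*}\le r$;
\item[(E2)] $(L/N)\sum_{i\in J}|h(X_i)|\le\beta/4$ for all $h\in H_r$ and all sets $J$ of at most $7k$ indices;
\item[(E3)] at most $\eps M$ cells are bad.
\end{enumerate}

\subsection{Deterministic argument}

Assume that $\Omega$ holds. Let $\omega$ satisfy $\sum_i(1-\omega_i)\le6k$, as all recorded weights do. Define
\[
E_\omega(f)=\frac1N\sum_{i\in\cI}\omega_i\cL_f(Z_i).
\]

\begin{Lemma}\label{lem:lower}
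If $\norm{f-f^*}\le r$, then $E_\omega(f)\ge P\cL_f-\beta/2$. If $\norm{f-f^*}\ge r$, then $E_\omega(f)\ge\alpha(f)\beta/2$.
\end{Lemma}

\begin{proof}
The vector $(1-\omega_i\mathbf 1_{i\in\cI})_i$ lies in $[0,1]^N$ and has sum at most $7k$. It is therefore a convex combination of indicators of sets of at most $7k$ indices. For $\norm{f-f^*}\le r$, the Lipschitz property and (E2) give $|E_\omega(f)-P_N\cL_f|\le\beta/4$, and (E1) gives the first claim. For the second, apply the first claim and Assumption~\ref{a:bern} to $f_0$, and use \eqref{eq:hom}.
\end{proof}

\begin{Lemma}\label{lem:upper}
We have $E_\omega(f_\omega)\le\Psi(\omega)$, and $E_\omega(f)\le2\Delta_\omega(f)+2\Psi(\omega)$ for all $f\in F$.
\end{Lemma}

\begin{proof}
By choosing the signs in \eqref{eq:score}, we get for every group $J$ and every $f\in F$
\[
\frac{3L\eps}s\sum_{i\in J}\omega_i|(f-f_\omega)(X_i')|\le\Delta_\omega(f)+\Psi(\omega).
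\]
The set $\cO$ is a union of at most $k/s+M\le3k/s$ groups. Summing over them and using $k=\eps N$,
\[
\frac LN\sum_{i\in\cO}\omega_i|(f-f_\omega)(X'_i)|\le\Delta_\omega(f)+\Psi(\omega).
\]
The left side bounds the absolute value of the contribution of $\cO$ to $\Delta_\omega(f)$. The contribution of $\cI$ is $E_\omega(f)-E_\omega(f_\omega)$. Hence
\[
-\Psi(\omega)\le E_\omega(f)-E_\omega(f_\omega)\le2\Delta_\omega(f)+\Psi(\omega).
\]
The left inequality at $f=f^*$ is the first claim. Adding it to the right inequality gives the second.
\end{proof}

Let $\cG$ be the set of indices of $\cI$ that lie in good cells. By (E3), the bad cells contain at most $\eps M\lceil N/M\rceil\le2k$ indices. Thus $|\cG^c|\le3k$.

\begin{Lemma}\label{lem:dich}
If $\Psi(\omega)\le\beta/4$, then $\norm{f_\omega-f^*}\le r$ and $P\cL_{f_\omega}\le\beta$. If $\Psi(\omega)>\beta/4$, then Step~3 removes at least as much weight from $\cG^c$ as from $\cG$.
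\end{Lemma}

\begin{proof}
In the first case, $E_\omega(f_\omega)\le\beta/4$ by Lemma~\ref{lem:upper}. Lemma~\ref{lem:lower} excludes $\norm{f_\omega-f^*}\ge r$, and then gives $P\cL_{f_\omega}\le3\beta/4$.

In the second case, take $f$, $J$ and $a_i$ as in Step~2, and let $V=\Delta_\omega(f)+\Psi(\omega)>\beta/4$. Since $(\xi,f)$ attains \eqref{eq:score},
\[
\frac{3L\eps}s\sum_{i\in J}\omega_ia_i\ge V .
\]
Lemmas~\ref{lem:lower} and~\ref{lem:upper} give $\alpha(f)\beta\le\max(\beta,2E_\omega(f))\le4V$, and likewise $\alpha(f_\omega)\beta\le4V$. The set $J\cap\cG$ is either empty or a group of inliers in a good cell. The triangle inequality, \eqref{eq:hom} and \eqref{eq:good} yield
\[
\frac{3L\eps}s\sum_{i\in J\cap\cG}\omega_ia_i\le\frac\beta{16}\big(\alpha(f)+\alpha(f_\omega)\big)\le\frac V2 .
\]
The weight removed from $i\in J$ is proportional to $\omega_ia_i$, and the claim follows.
\end{proof}

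As long as all recorded scores exceed $\beta/4$, Lemma~\ref{lem:dich} shows by induction that the total weight removed is at most $2|\cG^c|\le6k$, so the loop continues. Since the loop terminates, some recorded score is at most $\beta/4$. The smallest one is then at most $\beta/4$ too, and Lemma~\ref{lem:dich} gives the conclusion of the theorem on $\Omega$.

\subsection{Stochastic argument}

We use generic chaining with the majorizing measure theorem \cite[Theorems~8.5.5 and~8.6.1]{Ver}. If a centered process $(W_h)_{h\in H_r}$ satisfies $W_0=0$ and $\norm{W_h-W_{h'}}_{\psi_2}\le b\norm{h-h'}$, then for $x>0$, with probability at least $1-2e^{-x}$,
\begin{equation}\label{eq:chain}
\sup_{h\in H_r}|W_h|\le Cb\big(w(H_r)+r\sqrt x\big)\le Cbr(\sqrt D+\sqrt x).
\end{equation}

\begin{Lemma}\label{lem:top}
Let $j\ge1$ be an integer, $a\ge1$, and let $S$ be a fixed set of at most $aj$ indices. With probability at least $1-2e^{-x}$,
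\[
\max_{J\subset S,\ |J|\le j}\ \sup_{h\in H_r}\sum_{i\in J}|h(X_i)|\le CBr\big(\sqrt{jD}+j\sqrt{\log(2ea)}+\sqrt{jx}\big).
\]
\end{Lemma}

\begin{proof}
There are at most $(2ea)^j$ vectors $\xi\in\{-1,0,1\}^S$ with at most $j$ non-zero entries. For each of them, apply \eqref{eq:chain} to $W_h=\sum_i\xi_i(h(X_i)-\E h(X))$, with $b=CB\sqrt j$ and with $x+j\log(2ea)$ in place of $x$. The means contribute at most $jr$. A union bound concludes.
\end{proof}

Let $\delta=r/(ALB)$, so that $\beta=LBr\delta$, and let $\Lambda=\log(e/\eps)$. We first choose a small absolute constant $c_1$, and then take the constant in \eqref{eq:r1} large enough.

Set $x=c_1N\delta^2$. The process $(P_N-P)\cL_{f^*+h}$ satisfies the assumption of \eqref{eq:chain} with $b=CLB/\sqrt N$. Its supremum is thus at most $CLBr(\sqrt{D/N}+\sqrt{c_1}\delta)\le\beta/4$. By Lemma~\ref{lem:top} with $j=7k$ and $a=1/\eps$, the quantity in (E2) is at most
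\[
CLBr\big(\sqrt{D/N}+\eps\sqrt\Lambda+\sqrt{c_1}\delta\big)\le\beta/4 .
\]
So (E1) and (E2) both hold with probability at least $1-4e^{-x}$.

Next apply Lemma~\ref{lem:top} to one cell, with $j=s$, $a=2/\eps$, and $x'=c_1s\delta^2/\eps^2$ in place of $x$. The left side of \eqref{eq:good} is at most
\[
CLBr\big(\eps\sqrt{D/s}+\eps\sqrt\Lambda+\sqrt{c_1}\delta\big)\le\beta/16 .
\]
The cells are therefore bad independently, each with probability at most $2e^{-x'}$. By \eqref{eq:r1}, $x'$ is at least a large multiple of $\Lambda$, so $(2e/\eps)e^{-x'}\le e^{-x'/2}$. Let $j_0=\lfloor\eps M\rfloor+1\ge\eps M\ge\eps^2N/s$. Then (E3) fails with probability at most
\[
\binom M{j_0}\big(2e^{-x'}\big)^{j_0}\le\Big(\frac{2e}\eps e^{-x'}\Big)^{j_0}\le e^{-j_0x'/2}\le e^{-x/2}.
\]
Hence $\bP(\Omega)\ge1-5e^{-x/2}$, which proves Theorem~\ref{th:up1}.\qed

\section{Proof of Theorem~\ref{th:up2}}\label{app:B}

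Keep $\beta=r^2/A$, and set $b=N/K$ and $F_r=f^*+H_r$. On the clean sample, let $W_k(f)=b^{-1}\sum_{i\in B_k}\cL_f(Z_i)-P\cL_f$. For a set $U$ of blocks, define
\[
\Phi(U)=\sum_{\text{cells }\cC}\ \sup_{f\in F_r}\ \sum_{k\in U\cap\cC}|W_k(f)| .
\]

\subsection{Stochastic argument}

\begin{Lemma}\label{lem:U}
With probability at least $1-4\cdot2^{-K/16}$, there is a set $U$ of at least $15K/16$ blocks such that $\Phi(U)\le K\beta/100$.
\end{Lemma}

\begin{proof}
For $f\in F_r$, we have $\E|W_k(f)|\le Lr/\sqrt b$. We apply symmetrization and contraction \cite[Chapters~4 and~6]{LT}, first to the blocks and then to the observations:
\[
\E\sup_{f\in F_r}\sum_{k=1}^g|W_k(f)|\le\frac{gLr}{\sqrt b}+2\,\E\sup_{f\in F_r}\sum_{k=1}^g\sigma_kW_k(f)\le\frac{gLr}{\sqrt b}+\frac{4L}b\cR_m(r)\le\frac{g\beta}{400}\enspace .
\]
The last step is \eqref{eq:r2}. By Markov's inequality, the set $\mathcal A$ of samples on which $\Phi(\{1,\dots,K\})\le K\beta/200$ has probability at least $1/2$.

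View a sample as a point $z=(z_1,\dots,z_K)$ of a product space, with one coordinate per block, and let
\[
d(z)=\min_{y,y'\in\mathcal A}\#\{k:z_k\notin\{y_k,y'_k\}\}.
\]
Talagrand's inequality \cite[Theorem~3.1.1]{Tal95} states that $\bP(d\ge t)\le2^{-t}\bP(\mathcal A)^{-2}$. Suppose that $d(z)<K/16$, take $y,y'$ attaining the minimum, and let $U=\{k:z_k\in\{y_k,y_k'\}\}$. Split $U$ into the blocks on which $z$ agrees with $y$ and the remaining ones, on which it agrees with $y'$. As $\Phi$ is monotone and subadditive, $\Phi(U)\le2\cdot K\beta/200$.
\end{proof}

\subsection{Deterministic argument}

Remove from $U$ the blocks that contain an outlier. Then $|U|\ge7K/8$, we still have $\Phi(U)\le K\beta/100$, and $W_k(f)=(P_{B_k}-P)\cL_f$ for $k\in U$.

\emph{The list contains a good function.} By averaging over the cells, there is a cell $\cC$ for which $J=U\cap\cC$ is non-empty and
\[
\sup_{f\in F_r}\frac1{|J|}\sum_{k\in J}|W_k(f)|\le0.02\beta .
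\]
Let $f_1\in F_0$ be the ERM computed on $\bigcup_{k\in J}B_k$. By Assumption~\ref{a:bern} and \eqref{eq:hom}, the empirical excess risk on these data is positive outside $F_r$. That of $f_1$ is non-positive. Therefore $f_1\in F_r$ and $P\cL_{f_1}\le0.02\beta$.

\emph{The selected function is good.} Let $e(f)=P\cL_f$ for $f\in F_r$ and $e(f)=\beta$ for $f\in F\setminus F_r$. For $f\in F_r$, at most $K/16$ blocks of $U$ have $|W_k(f)|>0.16\beta$. For $f\notin F_r$, we apply this to $f_0$ and use \eqref{eq:hom} and Assumption~\ref{a:bern}. In both cases,
\[
P_{B_k}\cL_f\ge e(f)-0.16\beta\quad\text{on at least }13K/16\text{ blocks}.
\]
Similarly, $P_{B_k}\cL_{f_1}\le0.18\beta$ on at least $13K/16$ blocks. Both inequalities hold on more than half of the blocks. Thus, for every $f\in F$,
\[
\MOM_K(\ell_f-\ell_{f_1})\ge e(f)-0.34\beta\qquad\text{and}\qquad\MOM_K(\ell_{f_1}-\ell_f)\le0.34\beta .
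\]
The definition of $\hat f$ now gives $e(\hat f)\le0.68\beta<\beta$. Hence $\hat f\in F_r$ and $P\cL_{\hat f}\le\beta$.\qed

\section{Proofs of the lower bounds}\label{app:C}

\subsection{Proof of Lemma~\ref{lem:valid}}

Let $\theta=\kappa u$, let $R(t)$ be the risk of $\inr{t,\cdot}$, and let $q=0$ in case (i) and $q=\eta^2$ in case (ii). The matrix $\E XX^\top=I+q(\tau^2-1)uu^\top$ has its eigenvalues in $[3/4,5/4]$.

\emph{The minimizer.} In case (i), the model is well specified, so $\nabla R(\theta)=0$. In case (ii),
\[
\nabla R(\theta)=-\sqrt p\ \E_{\nu_q}[\zeta\sig(-\zeta/2)]\,u .
\]
We have $\E_\nu[\zeta\sig(-\zeta)]=0$, because $z\sig(z)\sig(-z)$ is odd. Also, $z\sig(-z/2)>z\sig(-z)$ for $z\ne0$. Hence $c_*=\E_\nu[\zeta\sig(-\zeta/2)]$ is a positive absolute constant. For $\eta\le\eta_0=\min(c_*,1/2)$,
\[
\E_{\nu_q}[\zeta\sig(-\zeta/2)]\ge(1-q)c_*-q\tau\ge3c_*/4-\eta/2>0 .
\]
Since $\inr{u,t-\theta}\le0$ on $T_u$, in both cases $\inr{\nabla R(\theta),t-\theta}\ge0$ on $T_u$. Thus $\theta$ minimizes $R$ over $T_u$.

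\emph{The Bernstein condition.} The second derivative of $\bar\ell(\cdot,y)$ is $\sig'>0$ for both labels. Let $t\in T_u$ and $h=t-\theta$ satisfy $\norm{\inr{h,\cdot}}\le\sqrt p$. Then $|h|\le2\sqrt p$, so the segment $[\theta,t]$ lies in $3\sqrt pB_2^d$. We apply Taylor's formula and keep only the Gaussian part of the design:
\[
R(t)-R(\theta)\ge\frac{1-q}2\inf_{|v|\le3}\E\big[\sig'(\inr{v,G})\inr{h,G}^2\big]\ge c|h|^2\ge\frac{4c}5\norm{\inr{h,\cdot}}^2 .
\]
The constant $c$ is positive and absolute by compactness, since only the plane spanned by $v$ and $h$ matters.

\emph{The local dimension.} Every $t\in T_u$ can be written $\theta+\lambda(v-\theta)$ with $\lambda\in[0,1]$ and $|v|\le\gamma\kappa\le\kappa/2$. Hence $\lambda\le2|t-\theta|/\kappa$, and for all $x\in\R^d$,
\[
|\inr{x,t-\theta}|\le2|t-\theta|\big(\gamma|x|+|\inr{x,u}|\big).
\]
Elements of $H_r$ satisfy $|t-\theta|\le2r/\sqrt3$. If $x$ is random with $\E xx^\top\preceq(5n/4)I$, the expected supremum of $|\inr{x,t-\theta}|$ over $H_r$ is therefore at most
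\[
\frac{4r}{\sqrt3}\sqrt{\frac{5n}4}\Big(\frac{\sqrt D}6+1\Big)\le r\sqrt{Dn},
\]
because $D\ge36$. To bound $\cR_n(r)$, take $x=\sum_{i\le n}\sigma_iX_i$. To bound $w(H_r)$, take $n=1$ and $x\sim\mathcal N(0,\E XX^\top)$.\qed

\subsection{Proof of Proposition~\ref{prop:hide}}

We first show that the design carries almost no information on its own coordinates along $u$.

\begin{Lemma}\label{lem:tv}
Let $s\in\R^n$ and $d\ge2n+8$. Let $u$ be uniform on the unit sphere of $\R^d$, and let $\mathbb G$ be an independent $n\times d$ standard Gaussian matrix. The total variation distance between the laws of $su^\top+\mathbb G(I-uu^\top)$ and $\mathbb G$ is at most $(|s|^2+n)/(2\sqrt d)$.
\end{Lemma}

\begin{proof}
Both laws are invariant under rotations of $\R^d$, so it suffices to compare the $n\times n$ Gram matrices. These are distributed as $W+ss^\top$ and $W+zz^\top$, where $W$ is a standard Wishart matrix with $d-1$ degrees of freedom and $z\sim\mathcal N(0,I_n)$ is independent of $W$.

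The density $\pi$ of $W$ is proportional to $\det(W)^{(d-n-2)/2}e^{-\mathrm{tr}(W)/2}$ on positive definite matrices, and for $s\ne0$ the ratio $|s|^2/(s^\top W^{-1}s)$ has law $\chi^2_{d-n}$ \cite[Theorems~3.2.1 and~3.2.12]{Mui}. Extended by zero, $\pi$ is continuously differentiable on the symmetric matrices. Its derivative $\partial\pi$ in the direction $ss^\top$ satisfies
\[
\int|\partial\pi|=\frac{|s|^2}2\,\E\Big|\frac{d-n-2}{\chi^2_{d-n}}-1\Big|\le\frac{|s|^2}2\sqrt{\frac2{d-n-4}}\le\frac{|s|^2}{\sqrt d}\enspace,
\]
because $(d-n-2)/\chi^2_{d-n}$ has mean $1$ and variance $2/(d-n-4)$. Integrating along the segment from $0$ to $ss^\top$ shows that $W+ss^\top$ and $W$ are at distance at most $|s|^2/(2\sqrt d)$. Apply the same bound to $z$, average over $z$, and use the triangle inequality.
\end{proof}

Draw $u$ uniformly on the sphere. It suffices to prove that \eqref{eq:fail} has probability at least $3/4$ on average over $u$.

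\emph{Step 1: each call tests one direction.} Run the algorithm with the ball solver in place of the solver for $F_u$. Its $j$-th program is a finite convex function $\varphi_j$ of $t\in\R^d$. Let $t_j$ be the answer. By optimality, there is $y_j\in\partial\varphi_j(t_j)$ such that $t_j$ minimizes $\inr{y_j,\cdot}$ over the ball, that is, $\inr{y_j,t_j}=-\gamma\kappa|y_j|$. Let $\hat f$ be the output of this run. Set $y_{Q+1}=\int\hat f(x)\,x\,d\mu_0(x)$ if $\hat f\in L_2(\mu_0)$, and $y_{Q+1}=0$ otherwise. Let $v_j=y_j/|y_j|$, with $v_j=0$ if $y_j=0$ or if the $j$-th call is not made. These vectors depend only on the data and on the randomness of the algorithm.

Suppose that
\begin{equation}\label{eq:hidden}
|\inr{v_j,u}|\le\gamma\qquad\text{for all }j\le Q+1 .
\end{equation}
For $j\le Q$, we then have $\inr{y_j,\kappa u}\ge\inr{y_j,t_j}$. So $t_j$ minimizes $\inr{y_j,\cdot}$, and hence $\varphi_j$, over $T_u$. By induction on $j$, the run with the solver for $F_u$ is identical to this one and has the same output. If $\hat f\notin L_2(\mu_0)$, then \eqref{eq:fail} is trivial. Otherwise, since $\mu_0$ is isotropic, projecting on linear functions gives
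\[
\norm{\hat f-\inr{\kappa u,\cdot}}_{L_2(\mu_0)}\ge|y_{Q+1}-\kappa u|\ge\kappa\sqrt{1-\gamma^2}\ge\frac{\sqrt3}2\kappa .
\]
It remains to show that \eqref{eq:hidden} has probability at least $3/4$.

\emph{Step 2: the conditional law of $u$.} Condition on the randomness of the algorithm, on the labels, and on the set of the $n\le N$ indices with $X_i\ne0$. Let $\bX$ be the $n\times d$ matrix with rows $\sqrt pX_i^\top$, and let $S=(Y_i\zeta_i)_i\in\R^n$. The coordinates of $S$ are independent and centered, and $S$ is independent of $u$. Each $v_j$ is now a function of $\bX$.

We have $\bX u=S$, and $\bX$ has rank $n$ almost surely. Let $\bX^+$ be its pseudo-inverse. Given $S$, the law of $(\bX,u)$ is invariant under rotations of $\R^d$. Hence
\[
u=\bX^+S+\sqrt{1-|\bX^+S|^2}\;z,
\]
where, given $(\bX,S)$, the vector $z$ is uniform on the unit sphere of $\ker\bX$. (If $n=0$, this reads $u=z$.) Consequently,
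\[
|\inr{v_j,u}|\le|\inr{v_j,\bX^+S}|+|\inr{v_j,z}| .
\]
By concentration on the sphere, $\bP(|\inr{v_j,z}|>\gamma/2)\le2\exp(-(d-n)\gamma^2/8)\le2e^{-cD}$.

\emph{Step 3: the component in the span of the data.} The event that $|\inr{v_j,\bX^+S}|>\gamma/2$ for some $j$ depends only on $(\bX,S)$. We have $\E S_i^2\le1+\eta\tau^2\le1/\eta$. By Lemma~\ref{lem:tv}, the probability of this event changes by at most $N/(\eta\sqrt d)\le1/20$ if $\bX$ is replaced by a standard Gaussian matrix independent of $S$. This cost is paid once for all $j$.

The least singular value of the Gaussian matrix is at least $\sqrt d-\sqrt n-t$ with probability at least $1-e^{-t^2/2}$ \cite[Theorem~II.13]{DS}. Thus $\norm{\bX^+}_{\rm op}\le2/\sqrt d$, except with probability $e^{-d/32}\le1/100$.

Under $\nu$, the variable $|\zeta|$ is the absolute value of a standard Gaussian variable. With $V=\max(4,\tau^2/\log(1/\eta))$, we obtain
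\[
\E\exp(S_i^2/V)\le\sqrt2+\eta\exp(\tau^2/V)\le\sqrt2+1 .
\]
So $\norm{S_i}^2_{\psi_2}\le CV$. Condition on $\bX$ with $\norm{\bX^+}_{\rm op}\le2/\sqrt d$. Hoeffding's inequality for centered sub-Gaussian variables gives
\[
\bP\big(|\inr{v_j,\bX^+S}|>\gamma/2\mid\bX\big)\le2\exp\Big(-\frac{c\gamma^2d}V\Big)\le2\exp\Big(-cD\min\Big(1,\frac{\eta^2\log(e/\eta)}{\rho^2}\Big)\Big).
\]
For $c_0$ small enough, a union bound over $j$ and \eqref{eq:Q} show that \eqref{eq:hidden} fails with probability at most $1/20+1/100+4/25<1/4$.\qed

\subsection{Proof of Theorem~\ref{th:low1}}

Take $p=1$, $\eta=\eps/4$ and
\[
\kappa=\rho=\min\Big(1,\ c_2\,\eps\sqrt{D\log(e/\eps)/\log Q}\Big).
\]
If $c_2$ and the constant $c$ in $Q\le e^{cD}$ are small enough, then $D\ge36$, and the right side of \eqref{eq:Q} is at least $Q^7\ge25(Q+1)$. Let $u$ be given by Proposition~\ref{prop:hide}, and let the clean law be $P_{u,0}$. By Lemma~\ref{lem:valid}(i), the assumptions hold and $f^*=\inr{\kappa u,\cdot}$.

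The adversary selects each observation with $X_i\ne0$ independently with probability $\eta$. It replaces each selected observation by a fresh one, drawn with $X\ne0$ and $\zeta=-\tau$. This produces an i.i.d.\ sample from $P_{u,\eta}$. If more than $\eps N$ observations are selected, the adversary does nothing instead. By Markov's inequality, this has probability at most $1/4$. Hence \eqref{eq:fail} holds with probability at least $1/2$.\qed

\subsection{Proof of Theorem~\ref{th:low2}}

Take $\rho=1$ and $p=16\Gamma^2K/N$. Choose $\eta\le\eta_0$, depending on $\Gamma$ only, such that $64\Gamma^2\eta\log(e/\eta)\le1$. Then
\[
Np\,\eta\log(e/\eta)\le K/4 .
\]
For $c_\Gamma$ small enough, we have $p\le1$ and $36\le D\le d$, and the conditions of Proposition~\ref{prop:hide} hold. In both parts below, Lemma~\ref{lem:valid} provides the local dimension and the Bernstein condition.

\emph{Part (a).} Take $\kappa=\sqrt p$, the vector $u$ given by Proposition~\ref{prop:hide}, and the clean law $P_{u,0}$. Use the adversary of the previous proof, with $K$ in place of $\eps N$. It selects $Np\eta\le K/4$ observations on average. So, with probability at least $1/2$, the error is at least $\sqrt{3p}/2\ge\Gamma\sqrt{K/N}$.

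\emph{Part (b).} Take $\kappa=\sqrt p/2$, the vector $u$ given by Proposition~\ref{prop:hide}, and $P=P_{u,\eta^2}$. Let $\pi_1\ge3/4$ and $\pi_0$ be the probabilities of \eqref{eq:fail} when the data are i.i.d.\ from $P_{u,\eta}$ and from $P$ respectively. Write $\mathrm{kl}$ for the Kullback--Leibler divergence between two Bernoulli laws. Two applications of the data processing inequality give
\[
\pi_1\log\frac1{\pi_0}-\log2\le\mathrm{kl}(\pi_1,\pi_0)\le N\,\mathrm{KL}(P_{u,\eta}\,\|\,P)\le Np\,\mathrm{kl}(\eta,\eta^2)\le Np\,\eta\log\frac1\eta\le\frac K4\enspace .
\]
Since $K\ge36$, we get $\pi_0\ge e^{-K}$. Finally, the law of the design under $P$ is at least $(3/4)\mu_0$. On the event \eqref{eq:fail}, therefore, $\norm{\hat f-f^*}\ge3\kappa/4\ge\Gamma\sqrt{K/N}$.\qed

\end{document}
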